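\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\arr}{\to_{\mathrm{ind}}}
\newcommand{\narr}{\not\to_{\mathrm{ind}}}

\title[The sparse induced Ramsey theorem by symmetry]
{A short proof of the sparse random induced Ramsey theorem by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carenini proved that if $N\ge r^{Cr}$ and $N^{-1/m_2(H)+\eta}\le p\le 1/2$,
then with high probability every $r$-colouring of the edges of $G(N,p)$
contains a monochromatic induced copy of $H$. Her proof rests on the hypergraph
container theorem and on the weighted induced Ramsey theorem of Arag\~ao,
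Campos, Dahia, Filipe and Marciano. We give a short proof from first principles
of a slightly stronger statement. We choose a bad colouring at random, reveal
it around a few vertices, and apply Ramsey's theorem to the conditional
probabilities of the colours elsewhere. No containers, regularity or
concentration inequalities are used.
\end{abstract}

\maketitle

\section{Introduction}

Write $G\arr(H)_r$ if every $r$-colouring of the edges of $G$ contains a copy
of $H$ that is induced in $G$ and has all its edges of one colour. For a graph
$H$ with at least two edges, let
\[
 m_2(H)=\max\Big\{\frac{|E(J)|-1}{|V(J)|-2}:\ J\subseteq H,\ |V(J)|\ge3\Big\}.
\]
Two edges span three or four vertices, so $m_2(H)\ge1/2$. We give a new proof
of the following theorem.

\begin{theorem}[Carenini \cite{Car}]\label{thm:car}
Let $H$ be a graph with at least two edges and no isolated vertices, and let
$\eta>0$. There is $C>0$ such that, for every $r\ge2$, if $N\ge r^{Cr}$ and
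$N^{-1/m_2(H)+\eta}\le p\le1/2$, then $G(N,p)\arr(H)_r$ with probability
tending to $1$ as $N\to\infty$.
\end{theorem}

\subsection*{Previous work}
For copies that need not be induced, the threshold was determined by R\"odl and
Ruci\'nski \cite{RR}. Nenadov and Steger \cite{NS} gave a short derivation of
the positive half of that result from the hypergraph container theorem
\cite{BMS,ST}. Another route is through the dense model theorems of Conlon and
Gowers \cite{CG}. Nenadov \cite{Nen} recently simplified this route, using
sampled fingerprints, the deletion method and Janson's inequality.

For induced copies of an $h$-vertex graph, hosts with $r^{O(rh^2)}$ vertices
come from the method of Fox and Sudakov \cite{FS}, and also from containers
(Balogh and Samotij \cite{BS}, following \cite{CDLRS}). Arag\~ao, Campos,
Dahia, Filipe and Marciano \cite{ACDFM} improved this to $r^{O(rh)}$, with the
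host $G(N,1/2)$. For two colours, Nenadov \cite{Nen2} reproved this bound with
a specially constructed host.

The only earlier proof of Theorem~\ref{thm:car} that we know is the one in
\cite{Car}. It starts from the weighted form of the theorem of \cite{ACDFM},
deduces resilience and supersaturation in $G(N,1/2)$, applies the container
theorem, and then thins the host at random. It works for
$r^{O_H(r)}N^{-1/m_2(H)}\log N\le p\le 1/2$.

\subsection*{What is new}
Our contribution is a proof that needs neither of those two inputs, nor any
substitute for them. It uses only Ramsey's theorem, the inequalities of Jensen,
Markov and Cauchy--Schwarz, and the basic properties of entropy. It gives the
following explicit statement, in which isolated vertices are allowed.

\begin{theorem}\label{thm:main}
Let $H$ be a graph with $h$ vertices and at least two edges. Let $r\ge2$ and
$0<p\le1/2$, and put $n=r^{8rh^2}\lceil p^{-m_2(H)}\rceil$. Then, for every $N$,
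\[
 \Prb\big(G(N,p)\narr(H)_r\big)\le 2^{-\lfloor N/n\rfloor}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:car} from Theorem~\ref{thm:main}]
Take $C=32h^2/\eta$. Then $r^{8rh^2}\le N^{\eta/4}$ and
$\lceil p^{-m_2(H)}\rceil\le 2N^{1-\eta m_2(H)}\le2N^{1-\eta/2}$. Hence
$N/n\ge N^{\eta/4}/2$, and the failure probability tends to $0$ uniformly in
$r$ and $p$.
\end{proof}

For fixed $r$, Theorem~\ref{thm:main} also shows that the factor $\log N$ above
can be replaced by any function tending to infinity. We do not recover the
dependence on $h$ obtained in \cite{ACDFM}; it plays no part in
Theorem~\ref{thm:car}, where $H$ is fixed.

\subsection*{The idea and its sources}
Colour $G(n,p)$ by a rule that treats all vertices alike, and reveal the
coloured graph around one small block of vertices at a time. Consider the
conditional probabilities of the colours of an unrevealed pair. At some stage,
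revealing the next block hardly changes them (Lemma~\ref{lem:stable}). Little
information has been revealed, so the pair is still an edge with probability
about $p$, and therefore has a likely colour (Lemma~\ref{lem:entropy}).
Ramsey's theorem gives $h$ vertices whose pairs share a likely colour. We then
replace the conditional probabilities by the true colours, one pair at a time
(Lemma~\ref{lem:count}). This is possible because, by symmetry, the other $h-2$
vertices can be moved into the next block.

Conditioning until the marginals stabilise is the idea behind the pinning lemma
\cite{Mon,RT}. It is combined with symmetry in proofs of de Finetti and
Aldous--Hoover type theorems; see \cite{Aus,GK}. Comparing a sparse graph with
a bounded model one edge at a time is standard in transference \cite{CG}, and
so is the second moment estimate in Lemma~\ref{lem:count}. The revealed data
play the role of a fingerprint, as in \cite{BMS,ST,Nen}. The difference here is
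that the model is just a truncated conditional expectation, so it needs no
construction and no union bound over fingerprints.

\section{Proof of Theorem~\ref{thm:main}}

If an induced subgraph $G_0$ of $G$ satisfies $G_0\arr(H)_r$, then so does $G$.
The graph $G(N,p)$ contains $\lfloor N/n\rfloor$ independent copies of $G(n,p)$
as induced subgraphs. So let $G\sim G(n,p)$, and let $A$ be the event that
$G\narr(H)_r$. It suffices to prove that $\Prb(A)\le1/2$.

Put
\[
 m=\lceil p^{-m_2(H)}\rceil,\qquad R=r^{rh},\qquad L=R^{6h},\qquad
 s=\binom h2 .
\]
As $h\ge3$, we have $n=R^{8h}m\ge R^6Lm$. Each of $64$, $r+1$, $2^h$, $s$ and
$h\log r$ is at most $R$ (logarithms are natural).

Every $r$-colouring of the edges of $K_R$ contains a monochromatic $K_h$.
Indeed, pick a vertex, pass to its largest monochromatic neighbourhood, and
repeat. This can be done $rh$ times, and some colour is used $h$ times.

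\subsection*{A symmetric colouring}
If $A$ occurs, colour $G$ with a colouring chosen uniformly at random from
those with colours in $[r]=\{1,\dots,r\}$ and no monochromatic induced $H$.
Otherwise give every edge colour $1$. For each pair $e$ of vertices, let $X_e$
be the colour of $e$ if $e\in G$, and let $X_e=0$ if $e\notin G$. The law of
$X=(X_e)$ is invariant under permutations of the vertices.

Fix disjoint vertex sets $W,B_1,\dots,B_L$ with $|W|=R$ and $|B_j|=hm$. For
$0\le j\le L$ let $U_j=B_1\cup\dots\cup B_j$, and let
\[
 D_j=\big(\one_A,\ (X_e: e\cap U_j\ne\emptyset)\big)
\]
be the data revealed at stage $j$. For every pair $e$ and every
$c\in\{0,1,\dots,r\}$, define
\[
 f(e,c)=\begin{cases}
 \one[X_e=0]&\text{if }c=0,\\
 \one[X_e=c]/p&\text{if }c\in[r],
 \end{cases}
 \qquad\qquad
 g_j(e,c)=\min\big\{1,\ \E[f(e,c)\mid D_j]\big\}.
\]

Let $\pi$ be a permutation of the vertices that fixes $U_j$ pointwise.
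Replacing $(X_e)$ by $(X_{\pi(e)})$ preserves the law of $X$ and the event $A$,
and merely reorders the entries of $D_i$ for each $i\le j$. It therefore turns
$f(e,c)$ into $f(\pi(e),c)$ and $g_i(e,c)$ into $g_i(\pi(e),c)$. This gives the
following principle.

\begin{quote}
\textbf{Symmetry.} If $\pi$ fixes $U_j$ pointwise, then the expectation of any
expression in $\one_A,f,g_0,\dots,g_j$ is unchanged when every pair $e$ in it
is replaced by $\pi(e)$.
\end{quote}

\subsection*{Step 1: some block changes little}

\begin{lemma}\label{lem:stable}
There is $j\in\{0,\dots,L-1\}$ such that
$\E\big[(g_{j+1}(e,c)-g_j(e,c))^2\big]\le R/L$ for all pairs $e\subseteq W$ and
all $c\in\{0,\dots,r\}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat one pair $e\subseteq W$. For fixed $c$, the
variable $u_j=1-g_j(e,c)\in[0,1]$ is a convex function of the martingale
$\E[f(e,c)\mid D_j]$. So $\E[u_{j+1}\mid D_j]\ge u_j$ by Jensen's inequality.
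Hence $\E[u_ju_{j+1}]\ge\E[u_j^2]$, and
\[
 \E\big[(u_{j+1}-u_j)^2\big]\le\E[u_{j+1}^2]-\E[u_j^2].
\]
Summed over all $j<L$ and all $c$, the right-hand sides total at most
$r+1\le R$. So for some $j$ the sum over $c$ is at most $R/L$.
\end{proof}

Fix this (non-random) $j$ for the rest of the proof.

\subsection*{Step 2: little is known about the remaining edges}
Let $q_e=\Prb(e\in G\mid D_j)$.

\begin{lemma}\label{lem:entropy}
With probability at least $3/4$, every pair $e\subseteq W$ satisfies
$|q_e-p|\le p/2$.
\end{lemma}

\begin{proof}
Write $\Ent$ for Shannon entropy and $I(\xi;\zeta)=\Ent(\xi)-\Ent(\xi\mid\zeta)$
for mutual information. Let $G'$ be the set of edges of $G$ that meet $U_j$, and
let $G''$ be the set of the other edges. These two sets are independent. The
data $D_j$ determine $G'$, and given $G'$ they take at most
$2r^{|G'|}\le r^{|G'|+1}$ values. By the chain rule,
\[
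 I(G'';D_j)=I(G'';D_j\mid G')\le\Ent(D_j\mid G')
 \le(pn\cdot Lhm+1)\log r\le 2pn^2R^{-5}.
\]
The last step uses $pnm\ge pm^2\ge1$, $h\log r\le R$ and $Lm\le nR^{-6}$.

The indicators $\one[e\in G]$ are independent, and conditional entropy is
subadditive, so
\[
 \sum_{e\cap U_j=\emptyset}I\big(\one[e\in G];D_j\big)\le I(G'';D_j).
\]
This sum has at least $n^2/4$ terms. They are all equal, since the law of $X$
is invariant under permutations fixing $U_j$. Thus each pair $e\subseteq W$
satisfies
\[
 \E[\kappa(q_e)]=I\big(\one[e\in G];D_j\big)\le8pR^{-5},
 \quad\text{where}\quad
 \kappa(q)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}.
\]
The function $\kappa$ is convex, with $\kappa(p)=\kappa'(p)=0$, and
$\kappa''(q)=\frac1{q(1-q)}\ge\frac2{3p}$ for $0<q\le3p/2$. So $\kappa\ge0$,
and $\kappa(q)\ge p/12$ whenever $|q-p|\ge p/2$. Markov's inequality gives
$\Prb(|q_e-p|>p/2)\le96R^{-5}$. Finally, $\binom R2\cdot96R^{-5}\le1/4$.
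\end{proof}

\subsection*{Step 3: from conditional probabilities to true colours}
For each $h$-set $Q\subseteq W$ fix a copy $H_Q$ of $H$ with vertex set $Q$.
For $c\in[r]$ put
\[
 w(Q,c)=\prod_{e\in E(H_Q)}g_j(e,c)\prod_{e\in\binom Q2\setminus E(H_Q)}g_j(e,0).
\]

\begin{lemma}\label{lem:count}
For all such $Q$ and $c$ we have $\E[\one_A\,w(Q,c)]\le R^{2-3h}$.
\end{lemma}

\begin{proof}
List the pairs in $Q$ as $e_1,\dots,e_s$, \emph{with the non-edges of $H_Q$
first}. Put $c_k=c$ if $e_k$ is an edge of $H_Q$, and $c_k=0$ otherwise. For
$0\le i\le s$ let
\[
 T_i=\E\Big[\one_A\prod_{k\le i}f(e_k,c_k)\prod_{k>i}g_j(e_k,c_k)\Big].
\]
Then $T_0=\E[\one_A\,w(Q,c)]$. Also $T_s=0$, because on $A$ there is no
monochromatic induced $H$. As $s\le R$, it suffices to show that
$T_{i-1}-T_i\le R^{1-3h}$ for each $i\in[s]$.

Fix $i$. Split $B_{j+1}$ into sets $P_v$ $(v\in Q)$ of size $m$. Let $\Phi$ be
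the set of maps $\phi$ on $Q$ that fix both vertices of $e_i$ and send every
other vertex $v$ into $P_v$. Put
\[
 Y_\phi=\one_A\prod_{k<i}f(\phi(e_k),c_k)\prod_{k>i}g_j(\phi(e_k),c_k),
 \qquad Z=\frac1{|\Phi|}\sum_{\phi\in\Phi}Y_\phi .
\]
Each $\phi\in\Phi$ extends to a permutation that fixes $U_j$ pointwise. Applying
symmetry and averaging over $\phi$, we get
\[
 T_{i-1}-T_i=\E\big[(g_j(e_i,c_i)-f(e_i,c_i))\,Z\big].
\]
Every pair $\phi(e_k)$ with $k\ne i$ meets $B_{j+1}$, so $Z$ is a non-negative
function of $D_{j+1}$. Therefore
\[
 \E[f(e_i,c_i)Z]=\E\big[\E[f(e_i,c_i)\mid D_{j+1}]\,Z\big]
 \ge\E[g_{j+1}(e_i,c_i)Z].
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:stable},
\begin{equation}\label{eq:cs}
 T_{i-1}-T_i\le\E\big[(g_j(e_i,c_i)-g_{j+1}(e_i,c_i))\,Z\big]
 \le\sqrt{(R/L)\,\E[Z^2]}.
\end{equation}

It remains to bound $\E[Z^2]$. Let $F$ be the set of edges of $H_Q$ among
$e_1,\dots,e_{i-1}$. Then $Y_\phi\le p^{-|F|}\one[\phi(F)\subseteq G]$, so
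\[
 \E[Y_\phi Y_\psi]\le p^{-|\phi(F)\cap\psi(F)|}
 \qquad\text{for all }\phi,\psi\in\Phi .
\]
Let $S$ be the set of vertices of $Q\setminus e_i$ on which $\phi$ and $\psi$
agree. We claim that
\[
 |\phi(F)\cap\psi(F)|\le m_2(H)\,|S|.
\]
This is trivial if $F=\emptyset$. Otherwise, by our ordering, $e_i$ is an edge
of $H_Q$ that is not in $F$. As the sets $P_v$ are disjoint, the left-hand side
is the number of edges of $F$ inside $S\cup e_i$. This is at most
$|E(H_Q[S\cup e_i])|-1\le m_2(H)|S|$, as claimed.

It follows that $\E[Y_\phi Y_\psi]\le m^{|S|}$. A given set $S$ arises from at
most a proportion $m^{-|S|}$ of the pairs $(\phi,\psi)$. Summing over $S$ gives
$\E[Z^2]\le2^{h-2}\le R$. Now \eqref{eq:cs} yields
$T_{i-1}-T_i\le R/\sqrt L=R^{1-3h}$.
\end{proof}

\subsection*{Conclusion}
Suppose that the event in Lemma~\ref{lem:entropy} holds, and let $e\subseteq W$
be a pair. As $p\le1/2$, we have $g_j(e,0)=1-q_e\ge1/4\ge1/(2r)$. As
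$q_e\ge p/2$, some $c\in[r]$ has $g_j(e,c)\ge1/(2r)$; assign such a colour to
$e$. By Ramsey's theorem, all pairs of some $h$-set $Q\subseteq W$ are assigned
the same colour $c$, and then
\[
 w(Q,c)\ge(2r)^{-s}\ge r^{-h^2}\ge R^{-h/2}.
\]
There are at most $R^{h+1}$ choices of $(Q,c)$. So Lemmas~\ref{lem:entropy}
and~\ref{lem:count} give
\[
 \Big(\Prb(A)-\frac14\Big)R^{-h/2}\le\sum_{Q,c}\E[\one_A\,w(Q,c)]
 \le R^{3-2h}\le R^{-h}.
\]
Hence $\Prb(A)\le1/4+R^{-h/2}\le1/2$. This proves Theorem~\ref{thm:main}.\qed

\end{document}
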